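\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,theorem}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathsf E}\newcommand{\PP}{\mathsf P}
\newcommand{\eps}{\varepsilon}\newcommand{\cP}{\mathcal P}
\newcommand{\proofbegin}{\noindent{\bf Proof.}\ }
\newcommand{\proofend}{\hfill$\square$\medskip}
\theorembodyfont{\em}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Pro}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\theorembodyfont{\rm}
\newtheorem{Rem}[Lem]{Remark}

\title{On the existence of strictly stationary solutions\\
of planar ARMA equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
ARMA equations of arbitrary order on the square lattice are considered, with
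independent and identically distributed noise. A necessary and sufficient
condition is given for the existence of a strictly stationary solution. No
moments are assumed, and the solution is not required to be linear, causal, or
a function of the noise. In particular, a genuinely planar autoregression has
such a solution if and only if its characteristic polynomial has no zero on the
torus and the noise has a finite second logarithmic moment.

\medskip\noindent
\textit{AMS subject classifications.} Primary 60G60; Secondary 60G10, 62M10, 39A14
\end{abstract}

\section{Introduction}\label{sec1}

Lattice autoregressions go back to Whittle \cite{whittle} and are standard
models for field trials and images, see \cite{tj,br}. The general planar ARMA
equation reads
\begin{equation}\label{arma}
 \sum_{s\in\ZZ^2}p_sX_{t-s}=\sum_{s\in\ZZ^2}q_s\eps_{t-s},\qquad t\in\ZZ^2,
\end{equation}
where finitely many of the real coefficients $p_s,q_s$ are nonzero and the
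$\eps_t$ are independent and identically distributed. A much studied example is
\begin{equation}\label{first}
 X_{j,k}=\alpha X_{j-1,k}+\beta X_{j,k-1}+\eps_{j,k}.
\end{equation}
Paulauskas \cite{paul} found how the variances grow in this model when
$|\alpha|+|\beta|=1$. Baran and Pap \cite{bp} studied estimation for its
stationary solutions as the parameters approach this boundary, and in
\cite{bp2} they treated unit roots in a model with three parameters.

A basic question about \eqref{arma} is whether it has a stationary solution at
all. If all variances are finite, spectral theory answers it. If no moments are
assumed, the answer on the line is due to Brockwell and Lindner \cite{bl}. For
coprime polynomials, a nonconstant autoregressive part and nondegenerate noise,
a strictly stationary solution exists if and only if the autoregressive
polynomial has no zero on the unit circle and $\EE\log_+|\eps_0|<\infty$. On
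the line one can iterate the equation and control the remainder by tightness,
since it has a bounded number of terms. In the plane the number of terms grows,
and this argument breaks down.

The spatial problem was taken up by Drapatz \cite{drapatz}. He gave necessary
conditions and sufficient conditions for two restricted classes, linear and
causal solutions, and a criterion that is both necessary and sufficient for
causal solutions of the first order planar model. As far as we know, no
criterion for the existence of an arbitrary strictly stationary solution has
been available, even for \eqref{first}. Solutions without moments cannot be
dismissed on general grounds. Weiss \cite{weiss} constructed nonconstant
stationary random entire functions, so Laplace's equation on $\RR^2$ has such
exotic solutions. For the Laplacian on $\ZZ^2$ they are excluded by the
Liouville theorem of Buhovsky, Logunov, Malinnikova and Sodin \cite{blms},
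which was extended to periodic planar graphs in \cite{bcg}.

In this paper we solve the existence problem in the plane. For $\zeta=(z,w)$
and $t=(j,k)$ put $\zeta^t:=z^jw^k$. For a Laurent polynomial
$g=\sum_sg_s\zeta^s$ let $g(B)u_t:=\sum_sg_su_{t-s}$. Then \eqref{arma} becomes
$p(B)X=q(B)\eps$. Throughout we assume that $p\ne0$, that $p$ and $q$ have no
common factor other than monomials, and that $\eps_0$ is real and not almost
surely constant. A \emph{solution} is a real random field satisfying
\eqref{arma} on some probability space which carries the noise. Let $\TT$ be
the unit circle and
\[
 f:=q/p,\qquad Z:=\{\zeta\in\TT^2:p(\zeta)=0\}.
\]

\begin{Thm}\label{main}
Equation \eqref{arma} has a strictly stationary solution if and only if
$f\in L^2(\TT^2)$ and the coefficients of its Fourier series
$f=\sum_ta_t\zeta^t$ satisfy
\begin{equation}\label{cond}
 \sum_{t\in\ZZ^2}\EE\min\big(a_t^2\eps_0^2,1\big)<\infty.
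\end{equation}
In this case $Z$ is finite, and there is a solution of the form
\begin{equation}\label{lin}
 X^*_t=b+\sum_{s\in\ZZ^2}(a_s\eps_{t-s}-b_s)
\end{equation}
with constants $b,b_s$, the series converging in probability. Every solution
which is jointly stationary with the noise has the form
$X^*_t+\sum_{\zeta\in Z}c_\zeta\zeta^{-t}$ with random coefficients $c_\zeta$.
\end{Thm}

For autoregressions the criterion is explicit. The \emph{Newton polygon} of $p$
is the convex hull of $\{s:p_s\ne0\}$.

\begin{Cor}\label{ar}
Let $q=1$ and let the Newton polygon of $p$ have dimension $d\in\{1,2\}$. A
strictly stationary solution exists if and only if $p$ has no zero on $\TT^2$
and $\EE(\log_+|\eps_0|)^d<\infty$.
\end{Cor}

\begin{Rem}
If $\alpha\beta\ne0$, then \eqref{first} has a strictly stationary solution
exactly when $\EE(\log_+|\eps_0|)^2<\infty$ and either $|\alpha|+|\beta|<1$ or
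$\big||\alpha|-|\beta|\big|>1$. The discrete Poisson equation on $\ZZ^2$ has
none, whatever the law of the noise. Our results do not cover $\ZZ^3$ or higher
dimensions.
\end{Rem}

\begin{Rem}
In contrast to the line, unit roots may occur when there is a moving average
part. Let $p=1-\alpha z-\beta w$ with $\alpha,\beta>0$, $\alpha+\beta=1$, and
let $q=z-w$. For $j,k\ge0$ and $n=j+k\ge1$ one has
\[
 a_{j,k}=\frac{j-n\alpha}{n\alpha\beta}\binom nj\alpha^j\beta^k ,
\]
and the other coefficients vanish. By Stirling's formula,
$|a_{j,k}|\le Cn^{-1}e^{-c(j-n\alpha)^2/n}$, and $|a_{j,k}|\ge c/n$ for at
least $c\sqrt n$ values of $j$. Hence $\sum_t\min(a_t^2u^2,1)$ is of exact
order $u^{3/2}$ for $u\ge1$. So a strictly stationary solution exists if and
only if $\EE|\eps_0|^{3/2}<\infty$.
\end{Rem}

One step of the proof parallels a device of Baran and Pap \cite[Proposition 2.4 and
Section 6]{bp}. They overcome the degeneracy at a unit root by passing to the
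difference $X_{j-1,k}-X_{j,k-1}$. Its symbol vanishes at the root, and its
covariances stay bounded while those of $X$ blow up. We apply to an unknown
solution a sequence of differences whose symbols vanish on $Z$. We show that
the differenced fields are linear in the noise, with uniformly bounded
coefficient norms, and then recover the undifferenced transfer function. To do
this without moments, we must first show that the differences remove every
stationary solution of the homogeneous equation.

Theorem \ref{main} is a consequence of the following four propositions.

\begin{Pro}\label{suff}
If $f\in L^2(\TT^2)$ and \eqref{cond} holds, then \eqref{arma} has a solution
of the form \eqref{lin}.
\end{Pro}

\begin{Pro}\label{toral}
If $Z$ is infinite, then \eqref{arma} has no strictly stationary solution.
\end{Pro}

\begin{Pro}\label{liou}
If $Z$ is finite and $U$ is a strictly stationary field with $p(B)U=0$, then
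almost surely $U_t=\sum_{\zeta\in Z}c_\zeta\zeta^{-t}$ for all $t$, with random
coefficients $c_\zeta$.
\end{Pro}

\begin{Pro}\label{nec}
If $Z$ is finite and \eqref{arma} has a strictly stationary solution, then
$f\in L^2(\TT^2)$ and \eqref{cond} holds.
\end{Pro}

Indeed, Propositions \ref{suff}, \ref{toral} and \ref{nec} give the criterion
and the finiteness of $Z$. The last assertion of the theorem is Proposition
\ref{liou} applied to $X-X^*$.

Below, $|t|$ is the maximum norm and $Q_n:=\{t\in\ZZ^2:|t|\le n\}$. We write
$\|g\|_1$ for the sum of the moduli of the coefficients of $g$, and $B_1$ for
the backward shift in the first coordinate. The positive constants $C,c$ may
change from line to line.

\section{Growth structure and auxiliary estimates}\label{sec2}

A \emph{line factor} of $p$ is a factor $\zeta^s-\lambda$, where $s\in\ZZ^2$ is
primitive and $\lambda\in\CC\setminus\{0\}$. A Laurent polynomial which is not
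a monomial and has no line factor has a two-dimensional Newton polygon. In the
first three results of this section, polynomials and arrays may be complex.

We show that a solution of $p(B)u=0$ which is bounded at most sites grows at
most exponentially. For the Laplacian this was proved in \cite{blms}, and we
follow their scheme of pushing a bound across the sides of a polygon. The first
lemma replaces the Remez inequality used there. Its proof uses the Euler
operator as in Haj\'os' lemma on lacunary polynomials \cite{hajos}.

\begin{Lem}\label{remez}
Let $g(z)$ be a polynomial of degree $\delta\ge1$ with $g(0)\ne0$. There is a
constant $C$ with the following property. Let $m\ge1$ and let $v$ be a sequence
on $\ZZ$. Suppose that on $[j_0-2\delta m,j_0]$ we have $|g(B_1)^mv|\le H$
everywhere, and $|v|\le H$ with at most $m$ exceptions. Then
$|v_{j_0}|\le C^mH$.
\end{Lem}

\proofbegin
Let $E:=\{1\le i\le2\delta m:|v_{j_0-i}|>H\}$ and
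$\Pi(x):=\prod_{i\in E}(1-x/i)$. On $[0,2\delta m]$ we have
$|\Pi|\le(2\delta m)^{|E|}/|E|!\le e^{2\delta m}$. Put
$\Theta:=\Pi(z\frac{d}{dz})g^{2m}$. The coefficient of $z^i$ in $\Theta$ is
$\Pi(i)$ times that in $g^{2m}$. So it equals $g(0)^{2m}$ for $i=0$ and
vanishes for $i\in E$, and $\|\Theta\|_1\le C^m$.

As $\deg\Pi\le m$, we can write $\Theta=g^m\Theta_1$ with a polynomial
$\Theta_1$ of degree at most $\delta m$. Cauchy's estimates on a fixed circle
free of zeros of $g$ give $\|\Theta_1\|_1\le C^m$. Evaluating
$\Theta(B_1)v=\Theta_1(B_1)g(B_1)^mv$ at $j_0$, we obtain
$|g(0)|^{2m}|v_{j_0}|\le(\|\Theta\|_1+\|\Theta_1\|_1)H$.
\proofend

\begin{Lem}\label{cap}
Let $p=\sum_{i=0}^lP_i(z)w^i$, $l\ge1$, have no line factor, where $P_0$ is a
nonconstant polynomial with $P_0(0)\ne0$. There are constants $C,K_0$ with the
following property. Let $m\ge l$ and
$T:=\{(j,k):|j|\le K_0m,\ -l\le k<3m\}$. Suppose that $p(B)u=0$ at the sites of
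$T$ with $k\ge0$, that $|u|\le H$ at those with $k<0$, and that $|u|>H$ at no
more than $m^2/l$ sites of $T$. Then $|u_{j,k}|\le C^mH$ for $|j|\le m$ and
$0\le k<m$.
\end{Lem}

\proofbegin
Let $v_k:=(u_{j,k})_{j\in\ZZ}$, and let $z$ act on sequences as $B_1$. Say that
a Laurent polynomial $g(z)$ has \emph{size $m$} if its exponents lie in
$[-Cm,Cm]$ and $\|g\|_1\le C^m$. Say that a sequence is \emph{controlled} if it
is bounded by $C^mH$ on $|j|\le(K_0-C)m$. Here $C$ does not depend on $K_0$,
$m$ or $u$, and it is enlarged a bounded number of times. A sum of $O(m)$
controlled sequences, multiplied by polynomials of size $m$, is controlled.

Suppose that $V=\sum_{k\ge0}V_kw^k$ is a formal series of sequences and that
$pV=\sum_kR_kw^k$. Define $g_0:=1$ and
$g_k:=-\sum_{i=1}^{k\wedge l}P_iP_0^{i-1}g_{k-i}$. Then
$1/p=\sum_kg_kP_0^{-k-1}w^k$, and therefore
\begin{equation}\label{div}
 P_0^{k+1}V_k=\sum_{i=0}^kP_0^ig_{k-i}R_i .
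\end{equation}
The recursion shows that $g_k$ has size $m$ for $k<3m$. Consequently, if $R_k$
is controlled for all $k<3m$, then so is $P_0^{3m}V_k$.

First take $V_k=v_k$ for all $k\ge0$. By the equation,
$R_k=-\sum_{i>k}P_iv_{k-i}$ on $|j|\le K_0m$ for $k<3m$, and only the rows with
negative index occur here. Thus
\begin{equation}\label{fwd}
 P_0^{3m}v_k\ \text{ is controlled for }0\le k<3m.
\end{equation}
The rows $m,\dots,3m-1$ contain at least $m/l$ disjoint groups of $l$
consecutive rows. In one of them, say $k_0,\dots,k_0+l-1$, there are at most
$m$ sites of $T$ with $|u|>H$. By \eqref{fwd} and Lemma \ref{remez}, used with
$3m$ in place of $m$, the rows of this group are controlled.

Next take $V=\sum_{0\le k<k_0}v_kw^k$. Now $pV$ has degree less than $3m$. By
the equation, on $|j|\le K_0m$ its coefficients involve only the rows
$-l,\dots,-1$ and $k_0,\dots,k_0+l-1$, so they are controlled.

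Since $p$ has no line factor, $p(\lambda,\cdot)\not\equiv0$ for every root
$\lambda$ of $P_0$. Hence there is $\omega\in\CC$ such that
$\widetilde P_0(z):=p(z,\omega)$ is coprime to $P_0$. Expand $p$, $V$ and $pV$
in powers of $w-\omega$. This change of basis and its inverse have entries
bounded by $C^m$. Applying \eqref{div} in the new basis and changing back, we
find that $\widetilde P_0^{3m}v_k$ is controlled for $0\le k<k_0$.

Finally, raise a B\'ezout identity $1=gP_0+\widetilde g\widetilde P_0$ to the
power $6m$. This gives $1=GP_0^{3m}+\widetilde G\widetilde P_0^{3m}$ with
$G,\widetilde G$ of size $m$. Together with \eqref{fwd}, it shows that $v_k$ is
controlled for $0\le k<k_0$. It remains to choose $K_0\ge C+1$.
\proofend

\begin{Pro}\label{growth}
Suppose that $p$ is not a monomial and has no line factor. There are $\eta>0$,
$A>1$ and an integer $K\ge1$ such that, for every integer $R\ge1$, the
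conditions
\[
 p(B)u=0\ \text{ on }Q_{KR},\qquad
 \#\{t\in Q_n:|u_t|>H\}\le\eta n^2\quad(1\le n\le KR)
\]
imply $|u|\le A^RH$ on $Q_R$.
\end{Pro}

\proofbegin
Let $\Delta$ be the convex hull of $\{-s:p_s\ne0\}$. The equation at $t$
involves sites of $t+\Delta$, including all its vertices. Let
$\nu_1,\dots,\nu_M$ be the primitive outer normals of the sides of $\Delta$,
and put
\[
 \cP(h):=\{x\in\RR^2:\langle\nu_i,x\rangle\le h_i,\ 1\le i\le M\}.
\]
Let $\cP(h^0)$ be a translate of $\Delta$ with the origin in its interior. Fix
a small $\gamma>0$, then a large $n_0$, then a small $\eta$. Let $n\ge n_0$ be
real and put $m:=\lfloor\gamma n\rfloor$.

\emph{Moving one side.} Suppose that $h$ is an integer vector with
$|h_i-nh_i^0|\le m+1$ for all $i$, and that $|u|\le H'$ on $\cP(h)$, where
$H'\ge H$. Let $h'$ be obtained by adding $m$ to one coordinate, say $h_1$. We
claim that $|u|\le C^nH'$ on $\cP(h')$. The argument uses the hypotheses only
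within $Q_{Cn}$.

Make a unimodular change of coordinates such that $\nu_1=(0,1)$. Translate so
that the top side of $\cP(h)$ lies on the row $k=-1$ and its midpoint has
$|j|\le1$. Up to a monomial factor, $p$ now has the form required in Lemma
\ref{cap}. The top side has length at least $cn$. So for small $\gamma$ the
sites of $T$ with $k<0$ lie in $\cP(h)$. For small $\eta$ there are at most
$m^2/l$ sites of $T$ with $|u|>H'$. Hence $|u|\le C^mH'$ on
$D_0:=\{|j|\le m,\ 0\le k<m\}$.

Let $D_+$ be the set of sites of $\cP(h')$ with $k\ge0$ and $j>m$. Let $s^*$ be
the right end of the top side of $\Delta$, and let $\nu_2$ be the normal of the
other side through $s^*$. For $t\in D_+$, the equation expresses $u_t$ as a
fixed linear combination of values $u_{t+e}$ with $0\ne e\in\Delta-s^*$. These
vectors satisfy
\[
 \langle\nu_1,e\rangle\le0,\qquad\langle\nu_2,e\rangle\le0,\qquad
 \langle\nu_1+\nu_2,e\rangle\le-1 .
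\]
After scaling by $1/n$, the set $D_+$ lies within $O(\gamma)$ of the right half
of the top side of $\cP(h^0)$. So it is at distance at least $cn$ from the
lines carrying the other $M-2$ sides of $\cP(h')$. It follows that
$t+e\in\cP(h')$. As $m$ exceeds the diameter of $\Delta$, in fact
$t+e\in\cP(h)\cup D_0\cup D_+$.

The integer $\langle\nu_1+\nu_2,t\rangle$ takes $O(n)$ values on $D_+$.
Induction on it gives $|u|\le C^nH'$ on $D_+$. The sites with $j<-m$ are
treated in the same way, and the claim follows.

\emph{Iteration.} Start from $h_i=\lfloor nh_i^0\rfloor$ and move each side
once. A bound $H'\ge H$ on $n\cP(h^0)$ then yields the bound $C^nH'$ on
$(1+\gamma')n\cP(h^0)$, for a fixed $\gamma'>0$. If $\eta$ is small and $K$ is
large, the counting hypothesis forces $|u|\le H$ on $n_0\cP(h^0)$. Apply the
step for $n=n_0(1+\gamma')^i$, $i=0,1,\dots$, until $Q_R$ is covered. The sum
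of these values of $n$ is $O(R)$, and all sites used lie in $Q_{KR}$ if $K$ is
large.
\proofend

We also need two probabilistic estimates of a standard kind.

\begin{Lem}\label{ball}
There are $C,c>0$, depending only on the law of $\eps_0$, with the following
property. If $\xi$ is a vector of independent copies of $\eps_0$ and $\Sigma$
is a real symmetric matrix with $0\le\Sigma\le I$, then
$\EE\exp(-\xi^\top\Sigma\xi/2)\le C\exp(-c\operatorname{tr}\Sigma)$.
\end{Lem}

\proofbegin
The characteristic function $\varphi$ of $\eps_0$ satisfies
$|\varphi(x)|\le e^{-cx^2}$ on some interval $|x|\le x_0$. Hence
$|\varphi|\le e^{-c\psi^2}$ on $\RR$, where
$\psi(x):=\min(|x|,(x_0-|x|)_+)$. Let $G$ be a standard Gaussian vector
independent of $\xi$, and let
$\Psi:=\big(\sum_i\psi((\Sigma^{1/2}G)_i)^2\big)^{1/2}$. Then
\[
 \EE e^{-\xi^\top\Sigma\xi/2}
 =\EE\prod_i\varphi\big((\Sigma^{1/2}G)_i\big)\le\EE e^{-c\Psi^2}.
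\]
Since $\Sigma_{ii}\le1$, we have $\EE\Psi^2\ge c\operatorname{tr}\Sigma$. Also,
$\Psi$ is a $1$-Lipschitz function of $G$. By Gaussian concentration
\cite{ledoux}, its variance is at most $1$ and
$\PP(\Psi\le\EE\Psi/2)\le e^{-(\EE\Psi)^2/8}$. The assertion follows.
\proofend

\begin{Lem}\label{sym}
Let $S$ be the sum of finitely many independent symmetric real random variables
$\xi_i$. If $u\ge1$ and $\PP(|S|>u)\le1/8$, then
$\sum_i\EE\min(\xi_i^2,1)\le Cu^2$ with an absolute constant $C$.
\end{Lem}

\proofbegin
For $0\le\theta\le1/(2u)$ we have
$\prod_i\EE\cos\theta\xi_i=\EE\cos\theta S\ge1/2$. By continuity all factors
are positive, so $\sum_i\EE(1-\cos\theta\xi_i)\le\log2$. Average over $\theta$
and use $1-x^{-1}\sin x\ge c\min(x^2,1)$.
\proofend

\section{Proof of Proposition \ref{suff}}\label{sec3}

The $a_s$ are real and $p(B)a_t=q_t$. Put
$b_s:=\EE\big(a_s\eps_0;\,|a_s\eps_0|\le1\big)$. Let $\chi:\RR^2\to[0,1]$ be a
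Lipschitz function equal to $1$ on $[-1,1]^2$ and to $0$ outside $[-2,2]^2$.
Define
\[
 X^{(n)}_t:=\sum_s\chi(s/n)(a_s\eps_{t-s}-b_s),\qquad
 \beta_n:=\sum_s\chi(s/n)b_s .
\]
By \eqref{cond}, almost surely only finitely many of the terms $a_s\eps_{t-s}$
exceed $1$ in modulus, and the truncated and centred terms have summable
variances. So $X^{(n)}_t$ converges in probability to
$X^0_t:=\sum_s(a_s\eps_{t-s}-b_s)$, which is a strictly stationary field.
Condition \eqref{cond} also gives $\sum_sa_s^2\eps_{t-s}^2<\infty$ almost
surely.

For large $n$ we have $\chi(s/n)q_s=q_s$ for all $s$, and so
\[
 p(B)X^{(n)}_t=q(B)\eps_t-p(1,1)\beta_n
 +\sum_{i\in\ZZ^2}p_i\sum_s\big(\chi(s/n)-\chi((s+i)/n)\big)a_s\eps_{t-i-s}.
\]
The difference of the values of $\chi$ is $O(1/n)$, and it vanishes unless
$n/2\le|s|\le3n$. By the Cauchy--Schwarz inequality, the inner sum is at most
$C\big(\sum_{|s|\ge n/2}a_s^2\eps_{t-i-s}^2\big)^{1/2}$ in modulus. This tends
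to $0$ almost surely.

If $p(1,1)=0$, it follows that $X^0$ is a solution. Otherwise $\beta_n$ must
converge to some $b$, and $X^0+b$ is a solution.
\proofend

\section{Proof of Proposition \ref{toral}}\label{sec4}

We split the boundary values of a solution into a bounded part and a sparse
part, and take a union bound over the sparse supports. This is the usual
treatment of compressible vectors in random matrix theory, see \cite{rv}.

The set $Z$ is infinite and semialgebraic, so one of its coordinate
projections, say the first, contains an arc. By coprimality, $p$ and $q$ have
finitely many common zeros on $\TT^2$. Hence there is a closed arc $I$ in this
projection such that $|q|\ge c$ on $Z\cap(I\times\TT)$. For large $n$, choose
at least $c_0n$ points $\zeta_i\in Z$ whose first coordinates are distinct
$n$th roots of unity in $I$.

Let $T:=\{1,\dots,n\}\times\{1,\dots,L\}$. Let $W$ be the complex span of the
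arrays $\zeta_i^t\mathbf 1_T(t)$, with the Euclidean norm $\|\cdot\|$. The
constants below do not depend on $n$ or $L$. For
$h_t=\sum_i\gamma_i\zeta_i^t\mathbf 1_T(t)$ put
\[
 g_t:=\sum_i\gamma_iq(\zeta_i)^{-1}\zeta_i^t\mathbf 1_T(t),\qquad
 \phi_s(h):=\sum_rp_rg_{s+r},\qquad \psi_s(h):=h_s-\sum_rq_rg_{s+r}.
\]
The spanning arrays are orthogonal on each row of $T$. So every row of $h$ and
of $g$ has norm at most $C\|h\|/\sqrt L$.

Since $p(\zeta_i)=0$, the linear forms $\phi_s,\psi_s$ vanish unless $s$ is
within a bounded distance of the boundary of $T$. Split these sites into a set
$\partial_0$ of at most $CL$ sites near the vertical sides and a set
$\partial_1$ of at most $Cn$ sites lying in a bounded number of rows. Then
\begin{equation}\label{bd}
 \sum_{s\in\partial_1}\big(|\phi_s(h)|^2+|\psi_s(h)|^2\big)\le C\|h\|^2/L .
\end{equation}
Suppose that $X$ is a strictly stationary solution. Multiplying \eqref{arma} by
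$g_t$ and summing, we get
\begin{equation}\label{green}
 \sum_sh_s\eps_s=\sum_{s\in\partial_0\cup\partial_1}
 \big(X_s\phi_s(h)+\eps_s\psi_s(h)\big),\qquad h\in W.
\end{equation}

Let $0<\eta<c_0/8$. By Markov's inequality there is $H$, not depending on $n$
or $L$, such that with probability at least $1/2$ the set
$\{s\in\partial_1:|X_s|+|\eps_s|>H\}$ has at most $\eta n$ elements. For a
fixed $E\subset\partial_1$ with $|E|\le\eta n$, let
\[
 W_E:=\{h\in W:\phi_s(h)=\psi_s(h)=0\text{ for all }s\in E\cup\partial_0\}.
\]
If $n$ is large compared with $L$, then $\dim W_E\ge c_0n/2$. Let $\Sigma_E$ be
the real part of the matrix of the orthogonal projection of $\CC^T$ onto $W_E$.
It is symmetric, $0\le\Sigma_E\le I$, and
$\operatorname{tr}\Sigma_E=\dim W_E$.

If the random set above equals $E$, then \eqref{bd} and \eqref{green} give
$|\sum_sh_s\eps_s|\le CH\sqrt{n/L}\,\|h\|$ for all $h\in W_E$. Thus the real
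vector $\xi:=(\eps_s)_{s\in T}$ satisfies $\xi^\top\Sigma_E\xi\le CH^2n/L$. By
Lemma \ref{ball}, this has probability at most $C\exp(CH^2n/L-c_1n)$, where
$c_1>0$ does not depend on $\eta$.

Choose $\eta$ so small that there are at most $e^{c_1n/3}$ sets $E$. This
determines $H$. Then choose $L$ with $CH^2/L\le c_1/3$. We arrive at
$1/2\le Ce^{-c_1n/3}$ for all large $n$, a contradiction.
\proofend

\section{Proof of Proposition \ref{liou}}\label{sec5}

\emph{Line factors.} Let $\zeta^s-\lambda$ divide $p$. As $Z$ is finite,
$|\lambda|\ne1$. The stationary field $V:=(p/(\zeta^s-\lambda))(B)U$ satisfies
$V_{t-s}=\lambda V_t$. So $|V_0|$ and $|\lambda||V_0|$ have the same law, and
$V=0$. We may therefore divide out all line factors. If a monomial remains,
then $U=0$. Otherwise Proposition \ref{growth} applies to the remaining
polynomial, which we again call $p$.

\medskip
\emph{Subexponential growth.} Let $V$ be any stationary field. By the
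multiparameter ergodic theorem \cite[Chapter 6]{krengel}, the proportion of
sites of $Q_n$ with $|V_t|>H$ converges almost surely to the conditional
probability of $\{|V_0|>H\}$ given the invariant $\sigma$-algebra. This limit
tends to $0$ almost surely as $H\to\infty$.

Take $V=U$. Almost surely, some $H$ satisfies the counting hypothesis of
Proposition \ref{growth} for all $n\ge1$; we enlarge $H$ to take care of
finitely many small $n$. Hence the stationary field
$M_t:=\sup_sA^{-|s|}|U_{t+s}|$ is almost surely finite.

Now take $V=M$ and $0<\delta<1$. Almost surely there is $H$ such that
$\{t:M_t>H\}$ has density less than $\delta^2/5$. Then every sufficiently
distant site $t$ lies within $\delta|t|$ of a site $t'$ with $M_{t'}\le H$, and
$|U_t|\le HA^{\delta|t|}$. Therefore, almost surely,
\begin{equation}\label{subexp}
 \sup_te^{-\delta|t|}|U_t|<\infty\qquad\text{for every }\delta>0.
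\end{equation}

\emph{Interpolation of a row.} Write $p=\sum_iP_i(z)w^i$, and let
$\Lambda\subset\TT$ be the finite set of first coordinates of the points of
$Z$. By \eqref{subexp}, the functions
\[
 G^+_k(z):=\sum_{j\ge0}U_{j,k}z^j\quad(|z|<1),\qquad
 G^-_k(z):=-\sum_{j<0}U_{j,k}z^j\quad(|z|>1)
\]
are holomorphic, and for fixed $z$ they grow subexponentially in $k$. The
equation $p(B)U=0$ gives
\[
 \sum_iP_i(z)G^\pm_{k-i}(z)=R_k(z),
\]
with the same Laurent polynomial $R_k$ for both signs. Its exponents are
bounded independently of $k$, and its coefficients grow subexponentially in
$k$.

Let $z_0\in\TT\setminus\Lambda$. For $z$ near $z_0$ we have
$1/p(z,w)=\sum_i\gamma_i(z)w^i$ on $|w|=1$, with $\gamma_i$ holomorphic and
$|\gamma_i(z)|\le Ce^{-c|i|}$. Convolving the last display with $(\gamma_i)$,
we get $G_0^\pm(z)=\sum_i\gamma_i(z)R_{-i}(z)$, and the right-hand side is
holomorphic near $z_0$. So $G_0^+$ and $G_0^-$ are restrictions of one function
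$G$, which is holomorphic on $\CC\setminus\Lambda$ and vanishes at infinity.

For $\lambda\in\Lambda$ and small $\delta>0$ put
\[
 F_\lambda(x):=-\frac1{2\pi\mathrm i}\oint_{|z-\lambda|=\delta}
 G(z)\,(z/\lambda)^{-x}\,\frac{dz}z,\qquad x\in\CC,
\]
using the principal branch of the power. The integral does not depend on
$\delta$, so $F_\lambda$ is an entire function of exponential type zero. The
residue theorem gives
\begin{equation}\label{row}
 U_{j,0}=\sum_{\lambda\in\Lambda}\lambda^{-j}F_\lambda(j),\qquad j\in\ZZ.
\end{equation}

\emph{The functions $F_\lambda$ are constant.} Replacing $U_{j,k}$ by
$U_{j+1,k}$ replaces $G(z)$ by $(G(z)-U_{0,0})/z$, and hence $F_\lambda(x)$ by
$\lambda^{-1}F_\lambda(x+1)$. Thus the zero set of $F_\lambda$ is stationary
under integer translations.

Consider the event that $F_\lambda\not\equiv0$ and $F_\lambda$ has a zero in
$|x|\le\varrho$. By Birkhoff's theorem, almost surely on this event the disc
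$|x-j|\le\varrho$ contains a zero for a set of integers $j$ of positive
density. But by Jensen's formula, a nonzero function of exponential type zero
has only $o(R)$ zeros in $|x|\le R$. So the event is null for every $\varrho$.
Hence $F_\lambda$ either vanishes identically or has no zeros. In the second
case it is constant, by Hadamard's factorization theorem.

By \eqref{row} and stationarity, the polynomial
$\prod_{\lambda\in\Lambda}(z-\lambda)$, which has simple roots, annihilates
every row of $U$. The same argument applies to the columns. So $U_t$ is a
finite linear combination of characters $\zeta^{-t}$ with $\zeta\in\TT^2$.
Since $p(B)\zeta^{-t}=p(\zeta)\zeta^{-t}$, only points of $Z$ occur.
\proofend

\section{Proof of Proposition \ref{nec}}\label{sec6}

Let $X$ be a strictly stationary solution, and let $(\tau_te)_s:=e_{s+t}$. We
may assume that $(X,\eps)$ is jointly stationary. Indeed, the averages over
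$t\in Q_n$ of the laws of $(\tau_tX,\tau_t\eps)$ are tight. Any limit point is
shift invariant, has the same two marginals, and is carried by the closed set
of pairs satisfying \eqref{arma}.

\medskip
\emph{Differences.} Let $\Lambda$ be the set of first coordinates of the points
of $Z$, and put
\[
 r_N(z):=\prod_{\lambda\in\Lambda}\big(1-(z/\lambda)^N\big),\qquad N\ge1,
\]
an empty product being $1$. This polynomial vanishes on $Z$. It is real,
because $\Lambda$ is closed under conjugation. It has at most $|\Lambda|+1$
terms, and $\|r_N\|_1\le2^{|\Lambda|}$. So the variables $r_N(B)X_0$, $N\ge1$,
form a tight family.

Let $\eps'$ be an independent copy of $\eps$. Choose $\delta>0$ with
$\pi_0:=\PP(|\eps_0-\eps'_0|\ge\delta)>0$. Then choose $u\ge1$ such that
\begin{equation}\label{tight}
 2\,\PP\big(|r_N(B)X_0|>u/2\big)<\min(1/8,\pi_0)\qquad\text{for all }N.
\end{equation}
Fix $N$ for the moment and put $Y:=r_N(B)X$.

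\medskip
\emph{The differenced field is additive.} Toss independent fair coins at all
sites. Let $(\eps^1,\eps^2)$ be obtained from $(\eps,\eps')$ by exchanging the
two values wherever the coin shows heads. Then $\eps^1$ and $\eps^2$ are
independent copies of $\eps$, and $\eps^1+\eps^2=\eps+\eps'$.

Let $\kappa(e,\cdot)$ be a regular conditional law of $X$ given $\eps=e$. By
joint stationarity it commutes with the shifts for almost every $e$. Given
$\eps$, $\eps'$ and the coins, draw $X,X',X^1,X^2$ independently from
$\kappa(\eps,\cdot)$, $\kappa(\eps',\cdot)$, $\kappa(\eps^1,\cdot)$ and
$\kappa(\eps^2,\cdot)$. The field $U:=X+X'-X^1-X^2$ is strictly stationary and
satisfies $p(B)U=0$. By Proposition \ref{liou}, $r_N(B)U=0$.

Thus a sum of four conditionally independent variables vanishes, so each of
them is conditionally degenerate. Hence there is a measurable function $y$ such
that, almost surely, $Y_t=y(\tau_t\eps)$ for all $t$ and
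\begin{equation}\label{add}
 y(\eps)+y(\eps')=y(\eps^1)+y(\eps^2).
\end{equation}

Turning over the coin at a site $s$ preserves the joint law and does not affect
the left-hand side of \eqref{add}. Write $\eps^1=(x,e)$ and $\eps^2=(x',e')$,
where $x,x'$ are the values at $s$. We obtain
\[
 y(x,e)+y(x',e')=y(x',e)+y(x,e')
\]
for almost all $(x,e,x',e')$ with respect to the product measure. Fixing a
typical pair $(x',e')$, we see that $y(x,e)$ is almost surely the sum of a
function $h_s(x)$ and a function of $e$.

For a finite set $F$, let $\eps^F$ be equal to $\eps'$ on $F$ and to $\eps$
elsewhere. Replacing the coordinates one at a time gives
\begin{equation}\label{tele}
 y(\eps)-y(\eps^F)=\sum_{s\in F}\big(h_s(\eps_s)-h_s(\eps_s')\big)
 \qquad\text{almost surely.}
\end{equation}
The summands are independent and symmetric. By \eqref{tight}, the left-hand
side exceeds $u$ in modulus with probability less than $\min(1/8,\pi_0)$. Put
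$D_t:=h_{-t}(\eps_0)-h_{-t}(\eps'_0)$. Lemma \ref{sym}, and \eqref{tele} for
one-point sets, yield
\begin{equation}\label{dbound}
 \sum_t\EE\min(D_t^2,1)\le Cu^2,\qquad \PP(|D_t|>u)<\pi_0\quad(t\in\ZZ^2).
\end{equation}

\emph{The differenced field is linear.} We have
$D_t=y(\tau_t\eps)-y(\tau_t\eps^{\{0\}})$ almost surely. The identity
$p(B)Y=(r_Nq)(B)\eps$ holds for both noises. Subtracting, we get
\[
 p(B)D_t=(\eps_0-\eps'_0)\,(r_Nq)_t .
\]
By \eqref{dbound}, $D\in\ell^2(\ZZ^2)$ almost surely. Since $p\ne0$ almost
everywhere on $\TT^2$, the Fourier series of $D$ equals
$(\eps_0-\eps_0')r_Nf$. As $\pi_0>0$, it follows that $r_Nf\in L^2(\TT^2)$ and
that $D_t=(\eps_0-\eps'_0)a^{(N)}_t$, where $a^{(N)}_t$ are the Fourier
coefficients of $r_Nf$.

The second part of \eqref{dbound} now gives $\delta|a^{(N)}_t|\le u$. The first
part gives $\pi_0\sum_t\min\big((\delta a_t^{(N)})^2,1\big)\le Cu^2$. With the
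normalized Haar measure on $\TT^2$, we conclude that
\begin{equation}\label{l2}
 \int_{\TT^2}|r_Nf|^2=\sum_t\big(a^{(N)}_t\big)^2\le\frac{Cu^4}{\pi_0\delta^2}
 \qquad\text{for all }N.
\end{equation}

\emph{Removing the differences.} Expand the product defining $r_N$. For all but
finitely many $z\in\TT$, every term except the constant $1$ has Ces\`aro mean
zero as a function of $N$. For these $z$, the Cauchy--Schwarz inequality gives
$\liminf_{n}n^{-1}\sum_{N\le n}|r_N(z)|^2\ge1$. So \eqref{l2} and Fatou's lemma
show that $f\in L^2(\TT^2)$.

In particular $a_t\to0$ as $|t|\to\infty$, and therefore
$a_t^{(N)}=r_N(B)a_t\to a_t$ as $N\to\infty$ for each $t$. By \eqref{dbound}
and Fatou's lemma, $\sum_t\EE\min\big(a_t^2(\eps_0-\eps'_0)^2,1\big)<\infty$.
By Fubini's theorem, the same holds with $\eps_0'$ replaced by some constant.
Since $\sum_ta_t^2<\infty$, this implies \eqref{cond}.
\proofend

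\section{Proof of Corollary \ref{ar}}\label{sec7}

If $p(\zeta_0)=0$ for some $\zeta_0\in\TT^2$, then
$|p(\zeta)|\le C|\zeta-\zeta_0|$ on $\TT^2$, and $1/p\notin L^2(\TT^2)$. So let
$Z=\emptyset$. Then $|a_t|\le Ce^{-c|t|}$, and for $d=1$ the array $a$ is
supported on a line. Hence
$\sum_t\min(a_t^2u^2,1)\le C(1+\log_+u)^d$. By Theorem \ref{main}, it remains
to show that
\begin{equation}\label{count}
 \#\{t:|a_t|\ge1/u\}\ge c(\log u)^d\qquad\text{for all large }u.
\end{equation}

If $p=p'p''$, the Fourier coefficients of $1/p'$ are $p''(B)a_t$. So a bound of
the form \eqref{count} for a factor of $p$ implies the same bound for $p$. For
$d=1$ we use one line factor, whose reciprocal is a geometric series. If $d=2$
and $p$ has two line factors with nonparallel directions, we use their product,
whose reciprocal is a double geometric series.

In the remaining case $p$ has an irreducible factor which is neither a monomial
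nor a line factor. We replace $p$ by this factor. Then $p(B)a_t$ equals $1$ for
$t=0$ and vanishes elsewhere.

Choose a zero $\zeta$ of $p$ with nonzero complex coordinates. Then
$\sum_t\zeta^t\,p(B)(a\mathbf 1_{Q_n})_t=0$. For large $n$, the term $t=0$
equals $1$. The other nonzero terms involve only values of $a$ within a bounded
distance of the boundary of $Q_n$. Consequently there are a constant $C_0$ and
sites $t_n$ with $n/2\le|t_n|\le n$ and $|a_{t_n}|\ge C_0^{-n}$.

Take $\eta,A,K$ from Proposition \ref{growth}, and put
\[
 R:=\lfloor n/(5K)\rfloor,\qquad H:=\tfrac12C_0^{-n}A^{-R},\qquad
 E:=\{t:|a_t|>H\}.
\]
Let $t\in t_n+Q_R$. The square $t+Q_{KR}$ misses the origin, so $p(B)a=0$ on
it. The conclusion of Proposition \ref{growth}, centred at $t$, fails at the
site $t_n$. Hence there is $k\ge1$ with $|E\cap(t+Q_k)|>\eta k^2$.

By Vitali's covering lemma, these squares have a disjoint subfamily whose
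threefold dilates cover $t_n+Q_R$. Therefore $|Q_R|\le C|E|/\eta$, and
$|E|\ge cn^2$. Since $H\ge e^{-Cn}$, this proves \eqref{count}.
\proofend

\end{document}
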